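\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\proofcase}[1]{\par\smallskip\noindent\textit{#1.}\ }
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{When Does a Subset of a Finite Abelian Group\\ Contain a Short Zero-Sum?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z_k(G)$ be the largest size of a subset of a finite abelian group $G$ that has no non-empty zero-sum subset with at most $k$ elements. For the cyclic group $C_N$, Alon proved that $Z_k(C_N)\le N/k+o(N)$ when $k$ is fixed, and Hamidoune conjectured that $Z_k(C_N)\le\lfloor (N-2)/k\rfloor+k-1$. We prove that, once $k$ exceeds an absolute constant, every abelian group of order $N$ satisfies $Z_k(G)\le (N+4)/k+k/2$. No relation between $N$ and $k$ is assumed, and the constant $4$ cannot be lowered. This settles Hamidoune's conjecture, in a stronger and optimal form, for all but finitely many $k$. For the remaining $k$ we prove the conjectured bound up to an absolute additive constant, and we prove it in full when $N$ has no small prime divisor.
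\end{abstract}

\section{Introduction}

In what follows, $G$ is an additive abelian group of finite order $N$, and $C_N$ is the cyclic group of that order. Call $A\subset G$ \emph{$k$-free} if no non-empty subset of $A$ with at most $k$ elements has sum zero, and let $Z_k(G)$ be the largest size of a $k$-free set. A set that is $k$-free for every $k$ is \emph{zero-sum-free}. There are two basic questions:
\[
\text{How large can a zero-sum-free set be?}
\]
and, for a given length $k$,
\[
\text{How large can a $k$-free set be?}
\]

The first was raised by Erd\H{o}s and Heilbronn \cite{EH}. Szemer\'edi \cite{Sz} proved the bound $O(\sqrt N)$, Olson \cite{Olson} obtained $3\sqrt N$, and Hamidoune and Z\'emor \cite{HZ} obtained $(1+o(1))\sqrt{2N}$. Balandraud \cite{Bal} found the exact answer for prime $N$. Recently Liu \cite{Liu} and Han, Liu and Zhong \cite{HLZ} proved the bound $\sqrt{2N}$, conjectured by Erd\H{o}s, for all large $N$. The latter paper gives the exact answer for all large cyclic groups.

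Less is known about the second question. If zero-sums with repeated summands are also forbidden, then $|A|\le(N-1)/k$. This is Shepherdson's theorem \cite{Shep} for cyclic groups, and it follows in general from the Kemperman--Scherk theorem. For distinct summands, Alon \cite[Theorem~1.1]{Alon} proved in 1987 that
\[
Z_k(C_N)\le\Bigl(\frac1k+\eps\Bigr)N\qquad\bigl(N>N_0(k,\eps)\bigr).
\]
The case $k=3$ solved a problem of Stalley and a problem of Erd\H{o}s and Graham. Hamidoune conjectured the much more precise bound
\begin{equation}\label{eq:ham}
Z_k(C_N)\le\floor{\frac{N-2}{k}}+k-1\qquad(k\ge2);
\end{equation}
see Bajnok \cite[Conjecture~F.113]{Bajnok}, who also asks for all cases of equality \cite[Problem~F.114]{Bajnok}. The case $k=2$ is immediate. For prime $N$, the conjecture follows by applying the theorem of Dias da Silva and Hamidoune \cite{DH} to $A\cup\{0\}$. Constructions and further estimates, including one of Lev, are collected in \cite[Section~F.3.2]{Bajnok}. For general $k$ and composite $N$, we know of no earlier bound of the form $N/k+O_k(1)$.

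\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that, for every $k\ge k_0$ and every abelian group $G$ of order $N$,
\[
Z_k(G)\le\frac{N+4}{k}+\frac k2.
\]
For each $k\ge k_0$ with $k\equiv8\pmod{12}$, equality holds for infinitely many cyclic groups.
\end{theorem}

For $k\ge6$, this bound is strictly smaller than the right side of \eqref{eq:ham}. It therefore answers the questions of Hamidoune and Bajnok for all large $k$.

\begin{corollary}
For all sufficiently large $k$, Hamidoune's inequality \eqref{eq:ham} holds for every $N$ and is never an equality. The same is true with any abelian group of order $N$ in place of $C_N$.
\end{corollary}

Taking $k=|A|$ gives $|A|^2\le2N+8$ for large zero-sum-free sets, which is slightly weaker than the bound of \cite{HLZ,Liu}. The new range is $k<|A|$. For example, $k=|A|-1$ shows that a large minimal zero-sum set has at most $\sqrt{2N+9}$ elements, and the sets in Section~\ref{sec:final} attain this value.

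Write $G[2]=\{x\in G:2x=0\}$. Call the pair $(k,G)$ \emph{admissible} if $k\ge4$, or if $k=3$ and $|G[2]|\le2$. Some restriction is needed at $k=3$, since the complement of a hyperplane in $C_2^r$ is $3$-free. Our second result covers all admissible pairs.

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that every admissible pair $(k,G)$ satisfies
\[
Z_k(G)\le\frac{N+C}{k}+\frac k2,
\qquad\text{and}\qquad
Z_k(G)\le\frac{N+C}{k}+\frac{k-1}2\quad\text{if $N$ is odd}.
\]
\end{theorem}

Thus the term $\eps N$ in Alon's theorem can be replaced by a constant, and \eqref{eq:ham} holds for all $k$ and $N$ up to an absolute additive constant. Both estimates are sharp apart from the value of $C$. Indeed, for $N>k(k+1)/2$ one has
\begin{equation}\label{eq:lower}
Z_k(C_N)\ge\floor{\frac{N-1}k+\frac{k-1}2},
\qquad\text{and}\qquad
Z_k(C_N)\ge\floor{\frac{N-1}k+\frac k2}\quad\text{if $N$ is even}.
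\end{equation}
In this range our theorems determine $Z_k(C_N)$ for all $N$ outside a bounded number of residue classes modulo $k$. For even $N$ and $k\ge k_0$, at most five classes are left out. For fixed $k$, we obtain the exact value whenever $N$ has no small prime divisor.

\begin{theorem}\label{thm:prime}
For each $k\ge3$ there is $p_0(k)$ with the following property. If $N>1$ has no prime divisor below $p_0(k)$, then every abelian group $G$ of order $N$ satisfies
\[
Z_k(G)\le Z_k(C_N)=\floor{\frac{N-1}k+\frac{k-1}2}.
\]
\end{theorem}

We do not compute $k_0$, $C$ or $p_0(k)$. The exact inequality \eqref{eq:ham} remains open when $3\le k<k_0$ and $N$ is a composite number with a prime divisor below $p_0(k)$.

Each proof has a structural part and a counting part. We first show that a minimal counterexample nearly fills an interval of cosets $g+H,\ldots,ag+H$. For large $k$, a greedy construction yields a character that is close to $1$ on most of $A$. Sums with many disjoint representations then supply full cosets, which the other subset sums must avoid. For fixed $k$, we use arithmetic removal and Kneser's theorem instead. The counting part turns this approximate description into an exact inequality. When $H$ is large compared with $k$, it passes the counterexample down to $H$. When $H$ is small, it bounds $N$ directly.

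Section~\ref{sec:prelim} contains the tools. The structural results are in Section~\ref{sec:structure}, and the counting is in Section~\ref{sec:count}. Section~\ref{sec:final} gives the constructions and deduces the three theorems.

\section{Preliminaries}\label{sec:prelim}

We write $\sigma_F$ for the sum of the elements of a finite set $F$, and $jX$ for the $j$-fold sumset of $X$. For $U\subset G$, put $\lambda_U(g)=|(U+g)\setminus U|$. This function is even and subadditive, and
\begin{equation}\label{eq:auto}
\sum_{g\in G}|U\cap(U+g)|=|U|^2.
\end{equation}

\begin{theorem}[Kneser \cite{Kneser}]
If $X_1,\ldots,X_j\subset G$ are non-empty and $L$ is the stabilizer of their sum, then $|X_1+\cdots+X_j|\ge\sum_i|X_i+L|-(j-1)|L|$.
\end{theorem}

If $0\in S$ and $S$ generates $G$, then $S$ meets at least two cosets of every proper subgroup. Kneser's theorem therefore gives the standard bound
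\begin{equation}\label{eq:growth}
|jS|\ge\min\{N,\ j|S|/2\}.
\end{equation}

\begin{theorem}[Kemperman--Scherk \cite{Kemp,Scherk}]
If $X,Y\subset G$ contain $0$ and $X\cap(-Y)=\{0\}$, then $|X+Y|\ge|X|+|Y|-1$.
\end{theorem}

Call $B$ \emph{strongly $k$-free} if $0\notin jB$ for $1\le j\le k$. In that case $X=B\cup\{0\}$ satisfies
\begin{equation}\label{eq:KS}
|jX|\ge|(j-1)X|+|B|\quad(1\le j\le k),\qquad\text{and hence}\qquad k|B|\le N-1.
\end{equation}

Part (a) of the next theorem is \cite[Theorem~4.5]{HZ}. Part (b) follows from the work of Eggleton and Erd\H{o}s \cite{EE}; it appears in this form in \cite[Lemma~2.2]{HLZ}.

\begin{theorem}\label{thm:zsf}
Let $B\subset G$ be zero-sum-free.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|B|\le\sqrt{2N}+O(N^{1/3}\log N)$.
\item $|B|\le N/2$. If equality holds, then $N\in\{2,4,6\}$ and every element of $G$ is the sum of a possibly empty subset of $B$.
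\end{enumerate}
\end{theorem}

Green's removal lemma \cite[Theorem~1.5]{Green} gives the following statement for each fixed $j\ge3$. If $x_1+\cdots+x_j=0$ has $o(N^{j-1})$ solutions in $A\subset G$, then all of them can be destroyed by deleting $o(N)$ elements of $A$.

\begin{lemma}\label{lem:removal}
Fix $k$, and let $(k,G)$ be admissible with $N\to\infty$. Every $k$-free set $A\subset G$ has a strongly $k$-free subset $B$ with $|A\setminus B|=o(N)$. In particular, $|A|\le N/k+o(N)$.
\end{lemma}
\begin{proof}
For $k\ge4$, distinct pairs from $A\cap G[2]$ have distinct sums. So $|A\cap G[2]|=O(\sqrt N)$ in all admissible cases. Deleting these elements removes the zero-sums of length two. For $3\le j\le k$, every solution of $x_1+\cdots+x_j=0$ in $A$ has two equal terms, so there are $O(N^{j-2})$ solutions. Now apply the removal lemma and \eqref{eq:KS}.
\end{proof}

\paragraph{Cylinders.}
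A \emph{cylinder} over $G$ is a group $\Gamma=\Z\oplus H$, with $H$ finite, together with a surjective homomorphism $\pi:\Gamma\to G$ whose kernel is infinite cyclic. The first coordinate $t(x)$ is the \emph{height} of $x$, and the elements of a given height form a \emph{level}. Let $\omega$ be the generator of $\ker\pi$ of positive height. We always write
\[
h=|H|,\qquad q=t(\omega),\qquad \Gamma[i,j]=\{x\in\Gamma:i\le t(x)\le j\}.
\]
Then $N=qh$, and we may regard $H$ as a subgroup of $G$. Elements of $G$ have well-defined heights modulo $q$. To \emph{lift} a subset of $G$ is to choose one preimage of each of its elements, and we denote the lifted set by the same letter.

Changing the sign of $t$ gives another cylinder. If $q>1$, then any subgroup of $\Gamma$ that maps onto $G$ is also a cylinder, once its heights are divided by their greatest common divisor. Neither $h$ nor $|t(x)|$ increases under this operation.

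The first assertion below is a form of the translation lemma of Erd\H{o}s--Heilbronn \cite{EH} and Olson \cite{Olson}.

\begin{lemma}\label{lem:character}
Let $S$ generate $G$, let $0<|U|\le N/2$, and put $\lambda=\max_{s\in S}\lambda_U(s)$. Suppose that $\lambda\le|U|/4$. Then $\lambda\ge|S|/22$. If also $|U|\ge N/L$ and $\lambda\le L|S|$, then $S$ lifts to a cylinder with $q>1$ in such a way that
\[
h|t(s)|\le8L^{5/2}|S|\qquad(s\in S).
\]
\end{lemma}
\begin{proof}
Since $S$ generates $G$, we have $\lambda>0$. Put $j=\floor{|U|/(4\lambda)}\ge|U|/(8\lambda)$ and $V=j(S\cup\{0\})$. Each $v\in V$ satisfies $|U\cap(U+v)|\ge3|U|/4$. By \eqref{eq:auto}, $|V|\le4|U|/3<N$. Hence \eqref{eq:growth} gives $|V|\ge|U||S|/(16\lambda)$, and the first assertion follows.

Write $\widehat U(\chi)=\sum_{x\in U}\chi(x)$. Then
\[
\frac34|U||V|\le\sum_{v\in V}|U\cap(U+v)|=\frac1N\sum_\chi|\widehat U(\chi)|^2\,\widehat V(\chi).
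\]
The trivial character contributes at most $|U||V|/2$. By Cauchy--Schwarz and Parseval, some $\chi\ne1$ has $|\widehat U(\chi)|\ge\sqrt{|U||V|}/4$. For $s\in S$, it follows that
\[
|1-\chi(s)|\le\frac{2\lambda}{|\widehat U(\chi)|}\le\frac{32\lambda^{3/2}}{|U||S|^{1/2}}\le\frac{32L^{5/2}|S|}N.
\]
Let $q$ be the order of $\chi$, and take $\Gamma=\{(i,g)\in\Z\times G:\chi(g)=e^{2\pi\mathrm{i}\,i/q}\}$. Each $s$ has a lift with $|t(s)|\le q|1-\chi(s)|/4$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let the finite set $R$ generate $\Gamma$, and let $x\in R$ satisfy $t(x)=M=\max_{r\in R}|t(r)|$. Then every element of $\Gamma$ is the sum of an integer multiple of $x$ and at most $\ceil{6Mh/|R|}$ elements of $R$.
\end{lemma}
\begin{proof}
The group $\Gamma/\langle x\rangle$ has order $Mh$, and the image of $R$ in it has at least $|R|/3$ elements. Apply \eqref{eq:growth}.
\end{proof}

\begin{lemma}\label{lem:dense}
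Let $Y\subset\Gamma$ and $y\in\Gamma$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $Y$ contains all but at most $E$ elements of $\Gamma[u+1,w]$, and that
\[
h\min\{t(y)-2u-1,\ 2w+1-t(y)\}>2E+h.
\]
Then $y$ is a sum of two distinct elements of $Y\cap\Gamma[u+1,w]$.
\item Let $\ell\ge3$, or let $\ell=2$ and $|H[2]|\le2$. Suppose that $h\ge20\ell$, that $t(y)=j_1+\cdots+j_\ell$, and that $Y$ has at least $3h/5$ elements of each height $j_i$. Then $y$ is a sum of $\ell$ distinct elements of $Y$, of heights $j_1,\ldots,j_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the left side counts the ordered pairs in $\Gamma[u+1,w]$ with sum $y$. At most $2E$ of them have a term outside $Y$, and at most $h$ have equal terms.

In (b), choose the first $\ell-2$ summands one at a time, and let $y'$ be the remainder. If $|H[2]|>2$, then at most half of any level lies in $\{2x:x\in\Gamma\}$, so the last of these choices can be made with $y'$ outside that set. In all cases $2x=y'$ now has at most two solutions. At least $h/5\ge4\ell$ pairs from $Y$, of heights $j_{\ell-1}$ and $j_\ell$, have sum $y'$. At most $2\ell-2$ of them have equal terms or use an earlier summand.
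\end{proof}

\section{The structure of large $k$-free sets}\label{sec:structure}

From now on we work with sequences of triples $(G,A,k)$ in which $(k,G)$ is admissible, $A\subset G$ is $k$-free, and $m=|A|$. The index of the sequence is suppressed. Asymptotic notation refers to the sequence, inequalities are asserted for all late terms, and $c$ denotes a positive constant that may change from line to line.

We call such a sequence \emph{rectified} if
\begin{equation}\label{eq:size}
k\le m,\qquad m\to\infty,\qquad N=(1+o(1))(km-k^2/2),
\end{equation}
and $A$ lifts to a cylinder with $q\to\infty$ so that, for some integer $a\ge1$,
\begin{enumerate}[label=(R\arabic*),leftmargin=3.2em]
\item $ah=(1+o(1))m$, and all but $o(m)$ elements of $A$ lie in $\Gamma[1,a]$;
\item any $k$ or fewer elements of $A$ have total height at most $(1+o(1))q$;
\item every element of $A$ has height at least $-2-o(a)$.
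\end{enumerate}
By (R1), $A$ contains all but $o(m)$ elements of $\Gamma[1,a]$. Also $ka/3\le q\le2ka$.

\subsection{Large lengths}

The next proof starts with the greedy selection of \cite{EH,Olson}. Liu \cite{Liu}, in his work on zero-sum-free sets, also uses two disjoint selections with nearly invariant sets of sums. Intervals of full cosets are extended one summand at a time there and in \cite{HLZ}. To keep summands distinct, we use sums with many disjoint representations, as in Lev \cite{Lev}, together with the device of Han and Ren \cite[Lemma~5.2]{HR} that such representations survive in a random subset.

\begin{proposition}\label{prop:large}
Suppose that $k\to\infty$, that \eqref{eq:size} holds, and that no proper subgroup of $G$ contains more than $4m/5$ elements of $A$. Then the sequence is rectified.
\end{proposition}
\begin{proof}
Fix a small $\eps>0$. Constants in $O(\cdot)$ are absolute, while those in $O_\eps(\cdot)$ and $c_\eps$ may depend on $\eps$. Note that $km/3\le N\le2km$.

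\proofcase{A nearly invariant set}
Take disjoint sets $A_1,A_2\subset A$ of size $\ceil{\eps m}$, and put $\ell=\floor{\eps k}$. Start with $U=A_1$. While $|U|\le N/2$, and for at most $2\ell$ steps, choose an unused $x\in A\setminus(A_1\cup A_2)$ that maximizes $\lambda_U(x)$, and replace $U$ by $U\cup(U+x)$. Then run the same process from $A_2$, with the elements still unused. At every step the set $S$ of unused elements has size at least $(1-7\eps)m$, so it generates $G$.

If both processes ended with sets larger than $N/2$, the sum of those sets would contain $0$. This would give a non-empty zero-sum subset with at most $4\ell+2\le k$ elements. Hence one process performs all $2\ell$ steps. By Lemma~\ref{lem:character}, each step adds at least $\eps m/4$ elements, so $|U|\ge c_\eps N$ after $\ell$ steps. One of the last $\ell$ steps adds at most $N/\ell=O_\eps(m)=o(N)$ elements. Apply Lemma~\ref{lem:character} to the sets $U$ and $S$ just before that step. It lifts $S$ to a cylinder in which $h|t(x)|=O_\eps(m)$ for all $x\in S$. Some of these heights are non-zero, because $S$ generates $G$. So there are only $O_\eps(m)$ sums of two or three elements of the lifted set.

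\proofcase{Sums with many disjoint representations}
For $\eta>0$, let $R$ consist of those elements of the cylinder that have at least $\eta m$ pairwise disjoint representations as sums of two or three distinct elements of $S$. If $y\notin R$, then some set of at most $3\eta m$ elements meets every such representation of $y$. Thus $y$ is the sum of at most $6\eta m$ ordered pairs, and of at most $9\eta m^2$ ordered triples, of distinct elements. Choose $\eta=\eta(\eps)$ so small that at most $\eps m^2$ pairs in $S^2$, and at most $\eps m^3$ triples in $S^3$, have sums outside $R$.

By averaging, there are $x_1,x_2\in S$ with $x_1+x_2\in R$ such that
\[
S'=\{x\in S:x_1+x_2+x\in R\}
\]
has at least $(1-9\eps)m$ elements. Then $S'\subset R-R$, and $S'$ generates $G$. Replace the cylinder by $\Gamma=\langle R\rangle$. Put $M=\max_{r\in R}|t(r)|$, and choose the sign of $t$ so that $M$ is the height of an element of $R$. The elements of $S'$ have $|t|\le2M$. Since $m/2\le|R|\le3Mh$, we have
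\begin{equation}\label{eq:M}
m/6\le Mh=O_\eps(m),\qquad q\le12kM,\qquad M=o(q).
\end{equation}
By Lemma~\ref{lem:cover}, there is $J=O_\eps(1)$ such that every element of $\Gamma[JM,(J+24)M]$ is a sum of $O_\eps(1)$ elements of $R$.

Partition $A$ at random into $\ceil{1/\eps}$ parts. Disjoint representations fall inside a given part independently, each with probability at least $\ceil{1/\eps}^{-3}$. By Chernoff's inequality and a union bound over $R$, we can fix a partition in which every part contains at least $c_\eps m$ disjoint representations of every $r\in R$. Each element of $\pi(\Gamma[JM,(J+24)M])$ is then a non-empty sum of at most $J'=O_\eps(1)$ distinct elements of any prescribed part. Since $A$ is $k$-free, we obtain the following rule.
\begin{quote}
$(*)$ If $F\subset A$ misses one of the parts and $|F|\le k-J'$, then the height of $\sigma_F$ does not lie in $[-(J+24)M,-JM]$ modulo $q$.
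\end{quote}

\proofcase{The heights of single elements}
Suppose that $2\eps m$ elements of $S'$ have negative height. Each level has $h$ elements, so at least $\eps m$ of them have height at most $-\eps m/h\le-c_\eps M$. Half of these miss some part. Adding them one at a time violates $(*)$ after $O_\eps(1)$ steps. Next, $h=O_\eps(m)$, and $A\cap H$ is $j$-free for every fixed $j$. So $|A\cap H|=o(m)$ by Lemma~\ref{lem:removal}. The set $P$ of elements of $S'$ of positive height therefore has $|P|\ge(1-12\eps)m$.

Let $t_1\le t_2\le\cdots$ be the heights in $P$, so that $ht_i\ge i$. Let $P_0$ consist of the $\floor{(1-12\eps)k}$ highest elements of $P$, and let $I_0$ be the set of their indices. Then
\begin{equation}\label{eq:P0}
h\,t(\sigma_{P_0})\ge\sum_{i\in I_0}i\ge(1-O(\eps))N.
\end{equation}
Lift each $x\in A\setminus S'$ to $\Gamma$ with height in $(-JM,q-JM]$. Among the parts not containing $x$, discard the one that contributes least to the total height of $P_0$. Add the remaining elements of $P_0$ to $x$ one at a time. The steps are at most $2M$, so by $(*)$ the height stays below $q-(J+24)M$. Hence \eqref{eq:P0} gives $t(x)\le O(\eps)q$. All of $A$ is now lifted, with $|t|=O(\eps)q$.

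\proofcase{The total height of $k$ elements}
We claim that every $F\subset A$ with $|F|\le k$ has total height at most $(1+4\eps)q$. Suppose otherwise; we may assume that all heights in $F$ are positive. Let $P_1$ consist of the $\floor{k/3}$ highest elements of $P$. By \eqref{eq:P0}, its total height is at least $q/4$. Some part carries at most a fraction $2\eps$ of the total height of each of $F$ and $P_1$. Delete that part from both sets. Their total heights remain at least $(1+\eps)q$ and $q/5$, respectively.

List $F$ by decreasing height, and let $F_0$ be the longest initial segment of total height less than $q-(J+24)M$. Then $|F_0|\le k/(1+\eps)$. If the next element has height at most $24M$, adding it violates $(*)$. Otherwise every element of $F_0$ has height greater than $24M$. Then $F_0\cap P_1=\varnothing$, and $|F_0|\le k/2$ by \eqref{eq:M}. The total height of $F_0$ is at least $(1-O(\eps))q$, so adding elements of $P_1$ one at a time violates $(*)$. This proves the claim.

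The claim and \eqref{eq:P0} give $\sum_{i\in I_0}(ht_i-i)=O(\eps)km$, with non-negative terms. One of the $\ceil{\sqrt\eps\,k}$ largest indices therefore has $ht_i-i=O(\sqrt\eps)m$. For $a=t_i$, we get $ah=(1+O(\sqrt\eps))m$ and $|A\cap\Gamma[1,a]|\ge(1-O(\sqrt\eps))m$.

\proofcase{Negative heights}
Now let $\eps\to0$ sufficiently slowly along the sequence. We obtain (R1), (R2) and $q\to\infty$, and all heights have absolute value $o(q)=o(ka)$. Suppose that (R3) fails. Along a subsequence, some $x\in A$ has $-t(x)\ge\max\{3,ca\}$, and $a$ is constant or tends to infinity.

If $a$ is constant, then $k=O(h)$ and $A$ contains $(1-o(1))h$ elements of height $1$. By Lemma~\ref{lem:dense}(b), $-x$ is a sum of $o(k)$ distinct such elements. If $a\to\infty$, subtract from $-x$ distinct elements of $A\cap\Gamma[a/2,a]$ until the height is at most $3a/2$. This takes $o(k)$ steps and leaves a height of at least $ca$. By Lemma~\ref{lem:dense}(a), the remainder is a sum of two further elements of $A\cap\Gamma[1,a]$. In both cases $A$ has a zero-sum subset of size $o(k)$, a contradiction.
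\end{proof}

\subsection{Fixed lengths}

For fixed $k$ there is a second possible outcome, namely
\begin{equation}\label{eq:descent}
m\le\frac{N-|H|}k+Z_k(H)\qquad\text{for some subgroup $H$ with }\{0\}\ne H\ne G.
\end{equation}
The proof below uses submodularity, as in Hamidoune's isoperimetric method \cite{Ham}. Shrinking a nearly critical set by intersections, and then extracting a character, follows the strategy of Tao \cite{Tao} for connected groups. Jing and Tran \cite{JT} use $\lambda_X$ as a length function in that setting.

\begin{proposition}\label{prop:fixed}
Suppose that $k$ is fixed, $N\to\infty$ and $m\ge N/k$. Then some subsequence is rectified or satisfies \eqref{eq:descent}.
\end{proposition}
\begin{proof}
We pass to subsequences freely. Take $B\subset A$ from Lemma~\ref{lem:removal}, and put $X=B\cup\{0\}$. By \eqref{eq:KS}, both $m$ and $|X|$ equal $N/k+o(N)$, and
\begin{equation}\label{eq:double}
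|2X|\le N-(k-2)|B|=2|X|+o(N).
\end{equation}

\proofcase{Case 1. Along a subsequence, some proper subgroup $H$ of order $h\ge cN$ satisfies $|X+H|\le|X|+1.1h$}
Let $Y\subset G/H$ be the set of non-zero cosets that meet $B$. Since $|B\cap H|\le h/k$,
\[
|Y|h-|B\setminus H|\le|X\cap H|+0.1h<h/2.
\]
So $B$ fills more than half of each coset in $Y$, and any zero-sum from $Y$ of length at most $k$ would lift to $B$. Hence $Y$ is strongly $k$-free, and $k|Y|\le N/h-1$. On the other hand, $|B|\le|Y|h+h/k$. As $N/h$ is bounded, we must have $k|Y|=N/h-1$. It follows that $B$ contains all but $o(h)$ elements of each coset in $Y$, and that $B\cap H\ne\varnothing$. In particular $|H[2]|\le h/2$.

For $2\le j\le k-1$, every element of a coset in $jY$ is a sum of $j$ distinct elements of $B$. Indeed, after $j-2$ summands are chosen, there are $(1-o(1))h$ choices for the last pair, and at most $h/2$ of them have equal terms.

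By \eqref{eq:KS}, the set $(k-1)(Y\cup\{0\})$ has at least $N/h-|Y|$ elements. It misses $-Y$, so it is the complement of $-Y$. Let $x\in A$ lie in a coset $y\notin Y\cup\{0\}$. Then $x\notin B$, and $-y\in jY$ for some $1\le j\le k-1$. The preceding paragraph forces $j=1$. Thus $A\setminus H$ lies in the cosets in $Y\cup(-Y)$. We have $Y\cap(-Y)=\varnothing$, and $A$ contains no two distinct opposite elements. Hence $|A\setminus H|\le|Y|h=(N-h)/k$, which gives \eqref{eq:descent}.

\proofcase{Case 2. There is no such subsequence}
Let $Q\ne\varnothing$ satisfy $X+Q\ne G$, and let $L$ be the stabilizer of $X+Q$. Then $|X+L|-|L|\ge|X|-o(N)$: this is trivial when $|L|=o(N)$, and otherwise it follows from the case hypothesis. Kneser's theorem gives
\begin{equation}\label{eq:conn}
|X+Q|\ge|X|+|Q|-o(N).
\end{equation}
Call a sequence of non-empty sets $Q$ \emph{tight} if $|X+Q|\le|X|+|Q|+o(N)$. By \eqref{eq:double}, $X$ is tight. Tightness is preserved by translation and, when $|Q|\ge cN$, by deleting $o(N)$ elements.

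If $Q$ and $Q'$ are tight, intersect, and satisfy $|Q\cup Q'|\le(2/3-c)N$, then $Q\cup Q'$ and $Q\cap Q'$ are tight. To see this, use
\[
|X+(Q\cup Q')|+|X+(Q\cap Q')|\le|X+Q|+|X+Q'|.
\]
Applying \eqref{eq:conn} to the intersection shows that the union is tight. Then $X+(Q\cup Q')\ne G$, and applying \eqref{eq:conn} to the union shows that the intersection is tight.

\proofcase{No tight set of size at least $cN$ lies in a coset of a proper subgroup}
Otherwise we may assume that $0\in Q$ and that $L=\langle Q\rangle$ is proper. A bounded number of translates of $Q$ cover at least $99\%$ of $L$. By \eqref{eq:growth}, each is joined to $Q$ by a chain of boundedly many translates in which consecutive members intersect. Taking successive unions gives a tight set $Q'\subset L$ with $|Q'|\ge0.99|L|$.

Suppose that an $L$-coset contains $n\ge1$ elements of $X$. Then $X+Q'$ covers at least $99\%$ of it, and all of it if $n>0.01|L|$. In either case it covers at least $n+0.98(|L|-n)$ elements. Summing over the cosets gives
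\[
0.98\bigl(|X+L|-|X|\bigr)\le|X+Q'|-|X|\le|L|+o(N),
\]
which puts us in Case~1.

\proofcase{Tight sets of small density}
Let $Q$ be tight with $|Q|/N\to\delta\in(0,1/3]$. Put $L=\{g:|Q\cap(Q+g)|>2|Q|/3\}$, so that $|L|\le3|Q|/2<N$ by \eqref{eq:auto}. Suppose that $|Q\cap(Q+g)|=o(N)$ uniformly for $g\notin L$. For $g\in L+L$, this intersection has more than $|Q|/3$ elements, so $L$ is a subgroup. All but $o(N^2)$ pairs from $Q$ have their difference in $L$. So all but $o(N)$ elements of $Q$ lie in one $L$-coset, contrary to the preceding step.

Hence, along a subsequence, some $Q\cap(Q+g)$ has size between $cN$ and $2|Q|/3$. This intersection is tight. Starting from $X$ and iterating, we obtain tight sets whose limiting density $\delta$ is positive and as small as we please.

\proofcase{A character}
Fix such a set $Q$, with $0\in Q$ and $\delta$ small. Constants in $O(\cdot)$ will not depend on $\delta$. The set $Q$ generates $G$, and
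\begin{equation}\label{eq:lam}
\lambda_X(x-x')\le|X+Q|-|X|\le|Q|+o(N)\qquad(x,x'\in Q).
\end{equation}
Apply Lemma~\ref{lem:character} with $U=X$ and $S=Q$, lifting $0$ to $0$, and pass to the cylinder generated by the lifted set. After subtracting a lowest element of $Q$, we may assume that $0\in Q\subset\Gamma[0,M]$, where the height $M$ is attained. Then
\[
|Q|\le(M+1)h,\qquad Mh=O(|Q|),\qquad 2M<q.
\]

We claim that $M\to\infty$. Otherwise take $M$ constant, so that $h\ge cN$, and assume that the density of $Q$ in each level converges. Delete the levels whose limiting density is zero. By averaging, some translate of the lowest remaining level meets the highest one in at least $cN$ elements. Since $2M<q$, the intersection of $Q$ with the corresponding translate of $Q$ lies in a single coset of the proper subgroup $H$. This intersection is tight, which we have shown to be impossible.

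Thus $q\to\infty$ and $|Q|\le(1+o(1))Mh$. By Lemma~\ref{lem:cover}, each $y\in\Gamma$ is a sum of $|t(y)|/M+O(1)$ elements of $Q\cup(-Q)$. Define $\theta:G\to\R/\Z$ by $\theta(\pi(y))=t(y)/q$, and write $\|\cdot\|$ for the distance to the nearest integer. Subadditivity and \eqref{eq:lam} give $\lambda_X(g)\le N\|\theta(g)\|+O(\delta N)$. Letting $\delta\to0$ along a diagonal subsequence, we obtain cylinders with $q\to\infty$ such that, uniformly in $g$,
\begin{equation}\label{eq:triangle}
|X\cap(X+g)|\ge N\max\{0,\ 1/k-\|\theta(g)\|\}-o(N).
\end{equation}

Both sides of \eqref{eq:triangle} have sum $N^2/k^2+o(N^2)$ over $G$, so they differ by $o(N^2)$ in $\ell^1$. Taking Fourier coefficients, we find $\theta_0$ such that
\[
\sum_{x\in X}\cos2\pi(\theta(x)-\theta_0)=\frac N\pi\sin\frac\pi k+o(N).
\]
Let $I$ be the arc of length $1/k$ centred at $\theta_0$, and put $X'=\theta^{-1}(I)$. Up to $o(N)$, the set $X'$ has the same size and the same cosine sum as $X$. Therefore
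\[
\sum_{g\in G}\bigl(1_{X'}(g)-1_X(g)\bigr)\Bigl(\cos2\pi(\theta(g)-\theta_0)-\cos\frac\pi k\Bigr)=o(N).
\]
Every term is non-negative, so $|X\triangle X'|=o(N)$. By taking a limit of the centres, we may assume that $I=[\alpha,\alpha+1/k]$ is fixed.

\proofcase{The position of the arc}
Fix $c>0$ and $2\le j\le k$, and suppose that $\theta(g)\in[j\alpha+c,\ j\alpha+j/k-c]$ modulo $1$. A positive proportion of the $N^{j-1}$ solutions of $x_1+\cdots+x_j=g$ have all their terms in $X'$. Only $o(N^{j-1})$ of these use an element outside $B$, use a prescribed element, or repeat a term. For $j=2$, the last point follows from $|G[2]|\le2h=o(N)$. So $g$ is a sum of $j$ distinct elements of $B$ that avoid any one prescribed element.

Taking $g=0$ shows that the interior of $I$ contains no fraction with denominator at most $k$. Consecutive Farey fractions of order $k$ with denominators $j,j'$ are at distance $1/(jj')$, and $jj'\ge j+j'-1\ge k$. Equality requires $\{j,j'\}=\{1,k\}$. Hence $I=[0,1/k]$, after a change of sign if necessary.

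Finally, take $j=k-1$ and $g=-x$ with $x\in A$. This shows that every $x\in A$ has a lift with height between $-o(q)$ and $q/k+o(q)$. So (R1)--(R3) hold with $a=\floor{q/k}$.
\end{proof}

\section{Exact bounds for rectified sets}\label{sec:count}

In this section the sequence is rectified, and $A$ is regarded as a subset of $\Gamma$. No non-empty subset of $A$ with at most $k$ elements has sum $0$ or $\omega$. After passing to a subsequence, we assume that each of $k$, $h$ and $a$ is constant or tends to infinity, that $k/m\to\gamma\in[0,1]$, and that $h/k$ is bounded or tends to infinity.

Put $z=|A\cap H|$, so that $z<h$. If $t(y)\ge1$, then at most one of $y$ and $-y$ lies in $A$. We call $y$ a \emph{hole} if neither does. List $A$ as $x_1,\ldots,x_m$ by non-decreasing absolute height. Then
\[
|t(x_i)|\ge\tau_i:=\ceil{\frac{i-z}h}.
\]
Put $T^*=\sum_{i>m-k}\tau_i$, and let $v$ be the number of indices $i>m-k$ with $\tau_i=\tau_{m-k+1}$. Thus $v\le\min\{h,k\}$. We have
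\begin{equation}\label{eq:Tstar}
hT^*\ge km-\frac{k^2}2+k\Bigl(\frac h2-z\Bigr)-\frac{v(h-v)}2.
\end{equation}
Indeed, write $h\tau_i=i-z+e_i$. For the first $v$ indices above $m-k$, the $e_i$ are distinct non-negative integers, so their sum is at least $v(v-1)/2$. On each later run with constant $\tau_i$, they begin $h-1,h-2,\ldots$, so their mean is at least $(h-1)/2$. Summing gives \eqref{eq:Tstar}.

\begin{lemma}\label{lem:reflect}
Suppose that $a\to\infty$ and $\gamma<1$. Let $F=\{x_i:i>m-k+2\}$ and $j=q-t(\sigma_F)$. Then all heights in $F$ are positive, and
\begin{equation}\label{eq:reflect}
m-z-(k-2)\le h\floor{j/2}.
\end{equation}
If $j$ is even, the right side may be reduced by $(h-|H[2]|)/2$. Consequently $q\ge T^*$, with strict inequality if $h=1$.
\end{lemma}
\begin{proof}
By (R1) and (R3), the last $k$ elements have height at least $(1-\gamma-o(1))a$. The lowest $\ceil{2k/3}$ of them have height $(1+o(1))a$ if $\gamma=0$, by (R2). If $\gamma>0$, then the lowest $o(k)$ of them have height $(1-\gamma+o(1))a$, by (R1). Put $u=t(x_{m-k+2})=(1-\gamma+o(1))a$. The set $A\setminus F$ contains all but $o(m)$ elements of $\Gamma[1,u]$. By Lemma~\ref{lem:dense}(a), every element of $\Gamma[u/10,3u/2]$ is a sum of two distinct elements of $A\setminus F$.

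Put $y=\omega-\sigma_F$, which has height $j$. By (R2), $j\ge2u-o(ka)$. Suppose that $j\le3u/2$. Then $k\to\infty$. Remove the lowest elements of $F$ one at a time until the height of $\omega-\sigma_F$ is at least $u/10$. This takes $o(k)$ steps, each of size $(1+o(1))u$, so the final height lies in $[u/10,3u/2]$. We have written $\omega$ as a sum of at most $k$ distinct elements of $A$, a contradiction. Hence $j>3u/2$.

Map $A\setminus(F\cup H)$ into $\Gamma[1,\floor{j/2}]$ by
\[
x\longmapsto
\begin{cases}
-x,&t(x)<0,\\
x,&0<t(x)\le j/2,\\
y-x,&t(x)>j/2.
\end{cases}
\]
No two distinct elements of $A\setminus F$ have sum $0$ or $y$. Images of the first kind have height $o(a)$, while those of the third kind have height at least $j-u>u/2$. So the map is injective, which proves \eqref{eq:reflect}. If $j$ is even, then $x\mapsto y-x$ is an involution of the level $j/2$ with at most $|H[2]|$ fixed points. That level therefore contains at most $(h+|H[2]|)/2$ images.

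By \eqref{eq:reflect}, $j\ge2\tau_{m-k+2}\ge\tau_{m-k+1}+\tau_{m-k+2}$, and the second inequality is strict when $h=1$. The last assertion follows from $q=j+t(\sigma_F)$.
\end{proof}

\subsection{Large levels}

\begin{proposition}\label{prop:bigh}
If $h/k\to\infty$, then \eqref{eq:descent} holds.
\end{proposition}
\begin{proof}
Here $\gamma=0$ and $q=(1+o(1))ka$. Write $q=kb+\rho$ with $1\le\rho\le k$. If $a\to\infty$, then $b=(1+o(1))a$. If $a$ is constant, then $k\to\infty$, and $A$ has $(1-o(1))h$ elements of each height $1,\ldots,a$. By Lemma~\ref{lem:dense}(b), every element of $\Gamma[3,ka]$ is then a sum of at most $k$ distinct elements of $A$. So $q>ka$, and $b=a$.

By (R3), an element $x\in A$ can have height below $-b$ only if $a=b=1$ and $t(x)=-2$. There is at most one such element, since two of them would be cancelled by four elements of height $1$. If there is one, then $z=0$. Indeed, let $x'\in A\cap H$. The equations $2y=-x$ and $2y=-x-x'$ have disjoint solution sets in the level $1$, so one of them has at most $h/2$ solutions. Its right side is then a sum of two distinct elements of $A$ of height $1$, a contradiction.

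Delete the exceptional element if it exists. Since $Z_k(H)\ge\max\{z,1\}$, it is enough to prove that $|A\setminus H|\le(q-1)h/k$ for the remaining set. Let $E$ be the number of elements of $A$ of height greater than $b$, and let $D$ be the number of holes in $\Gamma[1,b]$. Suppose for a contradiction that
\begin{equation}\label{eq:excess}
|A\setminus H|=bh-D+E>bh+(\rho-1)h/k.
\end{equation}

\proofcase{Case $E<k$}
Then $D<k$, $E\ge\rho$ and $\rho-1=o(k)$. Each level in $\Gamma[b/2,b]$ contains $(1-o(1))h$ elements of $A$. For constant $a$ this was noted above, and otherwise it follows from (R3). Choose $\rho$ elements of height greater than $b$, and subtract them from $\omega$. The height $n$ of the remainder is at most $(k-\rho)b$. Applying (R2) to these elements and $k-\rho$ elements of height $b$ gives $n=(1-o(1))(k-\rho)b$.

Put $\ell=\ceil{n/b}\le k-\rho$. Then $\ell=k-1$ if $k$ is constant, and $\ell\to\infty$ otherwise. Splitting $n$ as evenly as possible writes it as a sum of $\ell$ integers in $[b/2,b]$. Since $(k,G)$ is admissible, Lemma~\ref{lem:dense}(b) applies. It completes a representation of $\omega$ by at most $k$ distinct elements.

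\proofcase{Case $E\ge k$}
By (R2), $k(b+1)\le(1+o(1))ka$, which forces $a\to\infty$. In Lemma~\ref{lem:reflect} we have
\[
j\le q-(k-2)(b+1)=2b+2-(k-\rho).
\]
If $j\le2b-1$, then $|A\setminus H|\le(b-1)h+k<bh$.

If $j\in\{2b,2b+1\}$, then $\rho\ge k-2$ and $|A\setminus H|\le bh+k-2$. For $\rho\ge2$ this contradicts \eqref{eq:excess}, because $(\rho-1)h/k\ge h/4$. For $\rho=1$ we have $k=3$, $j=2b$ and $|H[2]|\le2$. The improved form of \eqref{eq:reflect} then gives $|A\setminus H|<bh$.

Finally, let $j=2b+2$. Then $q=k(b+1)$, and no element of $A$ is higher than $b+1$. By \eqref{eq:excess}, the level $b+1$ contains more than $2h/3$ elements of $A$. Lemma~\ref{lem:dense}(b) writes $\omega$ as a sum of $k$ of them, a contradiction.
\end{proof}

\subsection{Small levels}

As for zero-sum-free sets \cite{HLZ,Liu}, the critical values of $h$ will be $2$, $4$ and $6$.

\begin{proposition}\label{prop:smallh}
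Suppose that $h=O(k)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k$ is constant, then $N\ge km-O(1)$. If also $h=1$, then $N\ge km-k(k-1)/2+1$.
\item If $k\to\infty$, then $N\ge km-k^2/2-4$. If also $N$ is odd, then $N\ge km-k(k-1)/2-O(1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) follows at once from Lemma~\ref{lem:reflect} and \eqref{eq:Tstar}. Assume that $k\to\infty$.

By Theorem~\ref{thm:zsf}(a), a group of order $O(k)$ has no zero-sum-free subset of size $k$. Hence $z<k$, the set $A\cap H$ is zero-sum-free, and $z=O(\sqrt h)$. For $0\le v\le\min\{h,k\}$, one has $kh-v(h-v)\ge\frac34k\min\{h,k\}$. So \eqref{eq:Tstar} and Theorem~\ref{thm:zsf}(b) leave three possibilities:
\begin{equation}\label{eq:three}
hT^*-\Bigl(km-\frac{k^2}2\Bigr)\ge
\begin{cases}
ckh,&h\to\infty,\\
k/2-O(1),&h\text{ is constant and }z<h/2,\\
-v(h-v)/2,&h\in\{2,4,6\}\text{ and }z=h/2.
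\end{cases}
\end{equation}
We call the third possibility \emph{critical}. It does not occur for odd $N$.

We next check that $a\to\infty$. Otherwise $h$, $k$, $q$ and $m$ all have the same order of magnitude, and \eqref{eq:three} gives $T^*\ge(1+c)q$. But the negative heights have sum $-o(m)$ by (R1) and (R3), so this contradicts (R2).

\proofcase{The bound $N\ge hT^*-O(h)$}
For $\gamma<1$, this is contained in Lemma~\ref{lem:reflect}. Let $\gamma=1$, and put
\[
K=\{x_i:i>m-k\},\qquad T=\sum_{x\in K}|t(x)|,\qquad u=|t(x_{m-k+1})|,\qquad w=\floor{a/2}.
\]
Let $D$ be the number of holes in $\Gamma[1,w]$, and let $\nu$ be the number of elements of $A$ of negative height. By (R3), $A$ omits exactly $E=D+\nu$ elements of $\Gamma[1,w]$. By (R1), $u=o(a)$ and $E=o(m)$. The last $\floor{m/3}$ elements of $A$ are higher than $w$, so they satisfy $t(x_i)\ge\ceil{(i-z+D)/h}$. Over any $h$ consecutive indices, these bounds exceed the $\tau_i$ by $D$ in total. Hence
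\begin{equation}\label{eq:gain}
hT\ge hT^*+mD/4.
\end{equation}

Let $-W$ be the sum of all negative heights. If $W\ge w/2$, then some set of elements of negative height has total height in $[-w,-w/2]$. By Lemma~\ref{lem:dense}(a), it is cancelled by two elements of positive height. This is impossible, since $\nu=o(k)$. So $W<w/2$. The same argument, applied to all elements of negative height, gives $h(W-1)\le2E+h$. Each level has $h$ elements, so $\nu^2\le2hW$. Therefore $hW\le2D+2h+2\sqrt{2hW}$, and
\begin{equation}\label{eq:neg}
hW=O(D+h),\qquad E=O(D+h).
\end{equation}

Let $K^+$ consist of the elements of $K$ of non-negative height. Put
\[
d=\sigma_{K^+}-\omega,\qquad s=t(d),\qquad e=2E/h+3=o(a).
\]
We claim that $s<3e$. Suppose otherwise. By (R2), $s=o(q)$, whereas the elements of $A$ with heights in $(w,0.6a]$ have total height at least $cq$. By deleting some of them from $K^+$ if necessary, we may assume that $3e\le s\le0.9a$.

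If $s\ge2u+e$, then Lemma~\ref{lem:dense}(a) writes $d$ as a sum of two distinct elements of $A\cap\Gamma[u+1,w]\subset K^+$. Removing them leaves a set with sum $\omega$. If $s<2u+e$, then $u>e$. There are $h\min\{u-1,s-1\}>2E$ elements $y\in\Gamma[1,u-1]$ with $y+d\in\Gamma[u+1,w]$. For one of them, both $y$ and $y+d$ lie in $A$. Replacing $y+d$ by $y$ in $K^+$ again gives a set with sum $\omega$. This proves the claim.

Thus $q>T-W-3e$. With \eqref{eq:gain} and \eqref{eq:neg}, we obtain
\begin{equation}\label{eq:final}
N\ge hT^*+mD/4-O(D+h).
\end{equation}
So $N\ge hT^*-O(h)$ for every $\gamma$. By \eqref{eq:three}, we have $N\ge km-k(k-1)/2-O(1)$ outside the critical case. This proves both assertions of (b) there.

\proofcase{In the critical case, $q\ge T^*$}
From now on, suppose for a contradiction that $N<km-k^2/2-4$. For $\gamma<1$, Lemma~\ref{lem:reflect} gives $q\ge T^*$. Let $\gamma=1$, and keep the notation above. By \eqref{eq:three} and \eqref{eq:final}, $D=0$.

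Every element of $H$ is a subset sum of $A\cap H$, by Theorem~\ref{thm:zsf}(b). So no two or three distinct elements of $A\setminus H$ have total height zero. For each $1\le i\le w$, there are $h\ge2$ elements of absolute height $i$, and their heights must all have the same sign. The relation $i=(i-1)+1$ shows by induction that this sign does not depend on $i$. By (R1), it is positive. Hence $\Gamma[1,w]\subset A$ and $\nu=0$. In particular $K^+=K$, and $s=T-q<3e=9$.

Suppose that $s\ge1$. If $s<u$, choose $x\in K$ of height $u$ and replace it by $x-d$. If $s\ge u$ and $d\in K$, remove $d$. If $s\ge u$ and $d\notin K$, then $s=u$ and $2d\in K$, and we replace $2d$ by $d$. Each operation produces a subset of $A$ with at most $k$ elements and sum $\omega$. Therefore $s\le0$, that is, $q\ge T\ge T^*$.

\proofcase{The last configuration}
We now have $N\ge hT^*\ge km-k^2/2-v(h-v)/2$. Our assumption forces $h=6$, $v=3$, $q=T^*$, and equality in \eqref{eq:Tstar}. In particular $e_{m-k+1}=2$, $e_{m-k+2}=1$ and $e_{m-k+3}=0$.

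Let $\gamma<1$, and put $\tau=\tau_{m-k+2}$. Then $m-z-(k-2)=6\tau-1$. Since $q=T^*$, we have $j\le2\tau$ in Lemma~\ref{lem:reflect}. That lemma bounds the same quantity by $6\tau-2$, a contradiction.

Let $\gamma=1$. Then $\sigma_K\in\omega+H$, and $K$ has exactly three elements of height $u$. If $u=0$, they form $A\cap H$. Replacing them by a suitable subset of $A\cap H$ gives the sum $\omega$. If $u\ge1$, the whole level $u$ lies in $A$. Every element of $C_6$ is a sum of three distinct elements, so another choice of three elements from that level gives the sum $\omega$. This contradiction completes the proof.
\end{proof}

\section{The sharp threshold}\label{sec:final}

We first verify \eqref{eq:lower}. For $m\ge k$, the set $\{1,\ldots,m\}\subset C_N$ is $k$-free whenever $km-k(k-1)/2<N$. For even $N$, use the classical zero-sum-free construction and take the first $m$ terms of
\[
N/2,\quad1,\quad1+N/2,\quad2,\quad2+N/2,\quad\ldots.
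\]
Their residues modulo $N/2$ are $\floor{i/2}$ for $1\le i\le m$. Any $k$ of these integers have sum at most $(km-k^2/2+1/2)/2$. So the set is $k$-free whenever $km-k^2/2\le N-1$. This proves \eqref{eq:lower}.

\begin{proposition}\label{prop:sharp}
For every positive $k\equiv8\pmod{12}$, there are infinitely many $N$ with $Z_k(C_N)\ge(N+4)/k+k/2$.
\end{proposition}
\begin{proof}
Write $k=6s+2$ with $s$ odd, and put $q=3s(s+1)$. In $C_{6q}$, let
\[
B=\{iq+j:0\le i\le5,\ 1\le j\le s\},\qquad A=B\cup\{q,3q,4q\}.
\]
The residues of $B$ modulo $q$ are positive and add up to $q$. So a zero-sum subset of $A$ contains all of $B$ or none of it. The set $\{1,3,4\}$ is zero-sum-free modulo $6$, and its only subset with sum $2$ is the whole set. Since $\sigma_B=q+15sq=4q$ in $C_{6q}$, the only non-empty zero-sum subset of $A$ is $A$ itself. Thus $A$ is $k$-free, and
\[
|A|=k+1=\frac{6q+4}k+\frac k2.
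\]

Now let $N=6q(kb+1)$ with $b\ge1$. Place $A$ in the subgroup $L$ of order $6q$ in $C_N$, and add the cosets $1+L,\ldots,b+L$. The resulting set is $k$-free, and it has $(N-6q)/k$ more elements than $A$.
\end{proof}

The upper bounds all use the following observation. If $m>N/k+\beta$ and \eqref{eq:descent} holds, then $Z_k(H)>|H|/k+\beta$. So \eqref{eq:descent} cannot hold for a counterexample of least order.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:all}]
We treat fixed lengths first, and then lengths tending to infinity.

\proofcase{Fixed $k$}
Suppose that $Z_k(G)-N/k$ is unbounded over admissible pairs $(k,G)$. For $\beta=1,2,\ldots$, choose such a group of least order with $Z_k(G)>N/k+\beta$, and let $A$ be a largest $k$-free subset. Admissibility passes to subgroups, so \eqref{eq:descent} fails. By Proposition~\ref{prop:fixed}, a subsequence is rectified. By Proposition~\ref{prop:bigh}, $h$ is bounded. Proposition~\ref{prop:smallh}(a) now gives $m\le N/k+O(1)$, a contradiction.

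\proofcase{Large $k$}
Suppose that the upper bound in Theorem~\ref{thm:main} fails for a sequence $k\to\infty$, and put $\beta=k/2+4/k$. Alternatively, suppose that no constant $C$ works in the odd-order part of Theorem~\ref{thm:all}. By the fixed case, there are then groups of odd order with $k\to\infty$ and $Z_k(G)>N/k+\beta$, where $\beta=(k-1)/2+C'/k$ and $C'\to\infty$. We may assume that $C'\le k$. In both situations $\beta=k/2+O(1)$.

For each term of the sequence, choose $G$ of least order with $Z_k(G)>N/k+\beta$, restricting to odd orders in the second situation. Take a $k$-free set $A$ of size $m=\floor{N/k+\beta}+1$. Then
\[
m\ge k/2-O(1),\qquad N<km-k\beta,\qquad N=km-k^2/2+O(k).
\]
If $m<k$, then $A$ is zero-sum-free, and Theorem~\ref{thm:zsf}(a) gives
\[
(1-o(1))\frac{m^2}2\le N=\frac{m^2}2-\frac{(k-m)^2}2+O(k).
\]
Hence $k\le(1+o(1))m$ in all cases. By minimality, the number of elements of $A$ in any proper subgroup is at most
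\[
\frac N{2k}+\beta=\frac m2+\frac k4+O(1)\le\frac{4m}5.
\]

Put $k'=\min\{k,m\}$. By Proposition~\ref{prop:large}, the sequence $(G,A,k')$ is rectified. Pass to a subsequence as in Section~\ref{sec:count}. If $h/k'\to\infty$, then $k'=o(m)$, so $k'=k$, and Proposition~\ref{prop:bigh} contradicts minimality. Otherwise Proposition~\ref{prop:smallh}(b) applies. Replacing $k$ by $k'$ does not decrease $km-k^2/2$ or $km-k(k-1)/2$. We obtain $N\ge km-k^2/2-4$ in the first situation, and $N\ge km-k(k-1)/2-O(1)$ in the second. Each contradicts $N<km-k\beta$.

This proves the upper bound in Theorem~\ref{thm:main} and the odd-order part of Theorem~\ref{thm:all}. Proposition~\ref{prop:sharp} gives the cases of equality. The first part of Theorem~\ref{thm:all} follows from Theorem~\ref{thm:main} and the fixed case, applied to the finitely many $k<k_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
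The lower bound is \eqref{eq:lower}. Suppose that the upper bound fails for arbitrarily large least prime divisors. For $p=1,2,\ldots$, choose a non-trivial group $G$ of least order such that $N$ has no prime divisor below $p$ and
\[
Z_k(G)>\frac{N-1}k+\frac{k-1}2.
\]
Let $A$ be a largest $k$-free subset. Minimality excludes \eqref{eq:descent}. By Propositions~\ref{prop:fixed} and~\ref{prop:bigh}, a subsequence is rectified with $h$ bounded. Since $h$ divides $N$, we have $h=1$. Proposition~\ref{prop:smallh}(a) gives $N\ge km-k(k-1)/2+1$, contrary to the choice of $G$.
\end{proof}

\begingroup
\small
\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon, Subset sums, \emph{J. Number Theory} 27 (1987), 196--205.

\bibitem{Bajnok} B.~Bajnok, \emph{Additive Combinatorics: A Menu of Research Problems}, CRC Press, 2018. Numbering as in arXiv:1705.07444.

\bibitem{Bal} \'E.~Balandraud, An addition theorem and maximal zero-sum free sets in $\Z/p\Z$, \emph{Israel J. Math.} 188 (2012), 405--429.

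\bibitem{DH} J.~A. Dias da Silva and Y.~O. Hamidoune, Cyclic spaces for Grassmann derivatives and additive theory, \emph{Bull. London Math. Soc.} 26 (1994), 140--146.

\bibitem{EE} R.~B. Eggleton and P.~Erd\H{o}s, Two combinatorial problems in group theory, \emph{Acta Arith.} 21 (1972), 111--116.

\bibitem{EH} P.~Erd\H{o}s and H.~Heilbronn, On the addition of residue classes mod $p$, \emph{Acta Arith.} 9 (1964), 149--159.

\bibitem{Green} B.~Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, \emph{Geom. Funct. Anal.} 15 (2005), 340--376.

\bibitem{Ham} Y.~O. Hamidoune, An isoperimetric method in additive theory, \emph{J. Algebra} 179 (1996), 622--630.

\bibitem{HZ} Y.~O. Hamidoune and G.~Z\'emor, On zero-free subset sums, \emph{Acta Arith.} 78 (1996), 143--152.

\bibitem{HLZ} D.~Han, C.~Liu and Q.~Zhong, Zero-sum free subset sums and Olson constants, arXiv:2612.03591.

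\bibitem{HR} D.~Han and Y.~Ren, When do restricted sumsets cover a finite abelian group?, arXiv:2610.14496.

\bibitem{JT} Y.~Jing and C.-M. Tran, Minimal and nearly minimal measure expansions in connected unimodular groups, arXiv:2006.01824.

\bibitem{Kemp} J.~H.~B. Kemperman, On complexes in a semigroup, \emph{Indag. Math.} 18 (1956), 247--254.

\bibitem{Kneser} M.~Kneser, Absch\"atzung der asymptotischen Dichte von Summenmengen, \emph{Math. Z.} 58 (1953), 459--484.

\bibitem{Lev} V.~F. Lev, Three-fold restricted set addition in groups, \emph{European J. Combin.} 23 (2002), 613--617.

\bibitem{Liu} C.~Liu, The minimum number of subset sums of a zero-sum-free set, arXiv:2610.38373.

\bibitem{Olson} J.~E. Olson, Sums of sets of group elements, \emph{Acta Arith.} 28 (1975), 147--156.

\bibitem{Scherk} P.~Scherk, Distinct elements in a set of sums, \emph{Amer. Math. Monthly} 62 (1955), 46--47.

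\bibitem{Shep} J.~C. Shepherdson, On the addition of elements of a sequence, \emph{J. London Math. Soc.} 22 (1947), 85--88.

\bibitem{Sz} E.~Szemer\'edi, On a conjecture of Erd\H{o}s and Heilbronn, \emph{Acta Arith.} 17 (1970), 227--229.

\bibitem{Tao} T.~Tao, An inverse theorem for an inequality of Kneser, \emph{Proc. Steklov Inst. Math.} 303 (2018), 193--219.

\end{thebibliography}
\endgroup

\end{document}
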